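\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\newcommand{\one}{\mathbf 1}

\title{Slow decay of correlations and a first order transition in the modified XY model without topological defects: A rigorous study}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two dimensional XY model with a modified potential and a chemical potential $\lambda$ for vortices. Simulations have suggested that removing the vortices leaves the system ordered at all temperatures and destroys its first order transition. We prove that without vortices, at every temperature including $T=\infty$, the spin correlation along a lattice axis at even distance $r$ lies between $cr^{-2}$ and $Cr^{-\gamma}$. There is thus neither long range order nor exponential decay. This extends a theorem of Aizenman from a small angle constraint to the vortex-free constraint itself. For finite $\lambda\ge1$ the correlation length is at least of order $e^{\lambda/2}/\lambda$. For a narrow potential well we also prove that the first order transition survives for every $\lambda\le\infty$, and we find its asymptotic location.
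\end{abstract}

\section{Introduction}
The modified XY model goes back to Domany, Schick and Swendsen \cite{ds}. Planar unit spins sit on a square lattice, and two neighbors at relative angle $\eta$ have the energy
\begin{equation}
V(\eta)=2[1-h(\eta)],\qquad h(\eta)=\big(\cos^2(\eta/2)\big)^{p^2},\qquad p\ge1.
\label{pot}
\end{equation}
The case $p=1$ is the usual XY model. Its transition from power law to exponential decay is attributed to the unbinding of vortices \cite{kt}, and the existence of this transition was proved in Ref.~\cite{fs}. For large $p$ the potential is a narrow well, and van Enter and Shlosman \cite{es,es2} proved that a first order transition occurs.

One can test whether defects cause a transition by suppressing them, as Lau and Dasgupta \cite{ld} did for the three dimensional Heisenberg model. Sinha and Roy \cite{sr} applied this test to Eqn.~(\ref{pot}), charging an energy $\lambda$ for each vortex. From simulations at $p^2=50$ they concluded that the restricted system stays ordered at all temperatures, with an order parameter extrapolating to a nonzero value, and that vortices are necessary for the first order transition at large $p$. Bietenholz {\it et al.} \cite{biet} later simulated the model with the vortex term alone. They found a correlation length close to $0.49\,e^{0.73\lambda}$ and left the nature of the vortex-free endpoint $\lambda=\infty$ open.

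The closest rigorous result is due to Aizenman \cite{aiz}, who followed a proposal of Patrascioiu and Seiler \cite{ps}. He proved that if neighboring spins are confined to a small relative angle, the correlation is at least of order $r^{-2}$ on every scale $r$, at any temperature. An angle $\pi/4$ suffices (see Ref.~\cite{pesp}, Sec.~2.8.2). Such a constraint removes much more than the vortices. In the restricted ensemble of Refs.~\cite{sr,biet} neighboring spins may be almost antiparallel, and at $T=\infty$ there is no interaction along the bonds at all. To our knowledge no lower bound of this kind has been proved for that ensemble.

In the present work we show that the absence of vortices alone forces slow decay, with the same exponent $2$, for every monotone potential and at every temperature. We also show that the restricted system has no long range order, and that for large $p$ it retains the first order transition. Vortices are therefore needed for exponential decay, as the simulations indicated, but they are not needed for the latent heat.

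Several of our tools are borrowed. The embedded Ising spins are those of Refs.~\cite{wolff,ps,aiz}. That the charge of a plaquette is controlled by two of its Ising spins was observed in the cluster algorithm of Ref.~\cite{biet}. Level lines, there of a dual height function, were used to bound spin correlations in Ref.~\cite{ahps}. Our upper bound is of McBryan--Spencer type \cite{ms,gv}; bounds of this type for angle constraints are reported in Ref.~\cite{pesp}. We handle the discontinuous weight by moving rare clusters of bonds rigidly, as in Refs.~\cite{isv,rich,mp}. The first order transition is obtained by the method of Refs.~\cite{ks,es,bk}. The main new step is to join the pairs of Ref.~\cite{biet} into the nodal lines of one spin component, and to show that the {\it absence} of order forces these lines to be long. They then carry the correlation of the other component.

Section 2 defines the model and collects the standard tools. Section 3 gives the results and their proofs, and Section 4 concludes.

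\section{The details of the model and the method}
We work on a torus of even side $L\ge4$ with $N=L^2$ sites. Distances $|x|$ and diameters are taken in the maximum norm. Each site carries an angle $\theta_x\in(-\pi,\pi]$. For a bond $e=(x,y)$ let $\eta_e$ be $\theta_y-\theta_x$ reduced to $(-\pi,\pi]$. The charge $Q_P\in\{0,\pm1\}$ of a plaquette $P$ is the counterclockwise sum of the $\eta_e$ around $P$, divided by $2\pi$. Sets of measure zero are ignored throughout. Averages $\av{\cdot}$ refer to the measure
\begin{equation}
\frac1Z\prod_e w(\eta_e)\prod_P e^{-\lambda|Q_P|}\prod_x\frac{d\theta_x}{2\pi},\qquad 0\le\lambda\le\infty.
\label{meas}
\end{equation}
At $\lambda=\infty$ only configurations without vortices are allowed. The temperature has been absorbed in $\lambda$, so that the vortices stay suppressed at $T=\infty$. We assume that
\begin{equation}
\begin{gathered}
\text{$w$ is even and non-increasing on $[0,\pi]$},\\
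0\le w\le1,\qquad w(a)\ge a\ \text{ for some } a\in(0,1].
\end{gathered}
\label{ass}
\end{equation}
The modified XY model at inverse temperature $\beta\ge0$ has $w=e^{-\beta V}$ and satisfies Eqn.~(\ref{ass}) with $a=\frac12(1+\beta p^2)^{-1/2}$. Hard angle constraints are also allowed. The pair correlation function is
\[
G(x)=\av{\cos(\theta_0-\theta_x)}=2\av{\cos\theta_0\cos\theta_x}=2\av{\sin\theta_0\sin\theta_x}.
\]
Spins confined to an arc of length at most $\pi$ have no vortices. Using an arc of length $a$ we get
\begin{equation}
Z\ge z^N,\qquad z=a^3/2\pi.
\label{zlow}
\end{equation}

The weight in Eqn.~(\ref{meas}) is a product of reflection invariant plaquette factors, since each $w$ can be shared between two plaquettes. The measure is therefore reflection positive for reflections through lines of sites, and the {\it chessboard estimate} holds \cite{fils,biskup}. For a bounded function $\phi\ge0$ of the spins of one plaquette, let $\phi_P$ be its image on $P$ under repeated reflections, and put $\|\phi\|=\av{\prod_P\phi_P}^{1/N}$. Then for distinct plaquettes $P_j$,
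\begin{equation}
\Av{\prod_j\phi^{(j)}_{P_j}}\le\prod_j\|\phi^{(j)}\|.
\label{chess}
\end{equation}

We also use three facts of plane topology. Let $\Sigma$ be a finite union of closed segments and squares inside a closed square $\Lambda$.
\begin{itemize}
\item[(T1)] If $\Sigma$ separates two points in $\Lambda$, then so does one of its components.
\item[(T2)] Either a component of $\Lambda\setminus\Sigma$ meets both vertical sides of $\Lambda$, or a component of $\Sigma$ meets both horizontal sides.
\item[(T3)] If $\Sigma$ separates two points and its diameter is less than the side of $\Lambda$, then one of the points lies in the bounding rectangle of $\Sigma$.
\end{itemize}
The first two are classical \cite{newman}. The third holds because the complement of that rectangle in $\Lambda$ is connected.

Finally, the transfer operator gives the following standard facts.

\begin{lemma}\label{transfer}
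The limit $f=\lim_{L\to\infty}N^{-1}\log Z$ exists. Moreover $|G(x)|\le G(2n,0)$ if $|x|\ge2n$, and $G(2k,0)\ge G(2n,0)^{k/n}$ if $1\le n\le k\le L/2$.
\end{lemma}

\begin{proof}
The transfer operator $\mathcal T$ between adjacent columns has a bounded real symmetric kernel. Let $t_i$ be its eigenvalues. On an $L\times M$ torus with $L$ even, $Z^{1/L}=(\sum_it_i^L)^{1/L}$ is non-increasing in $L$, and the same holds in the other direction. Hence $Z^{1/N}$ is non-increasing along even square tori, and $f$ exists by Eqn.~(\ref{zlow}).

Let $A_y$ be multiplication by $e^{i\theta_y}$ in a column. Then $G(r,y)=Z^{-1}{\rm Tr}(\mathcal T^{L-r}A_0^*\mathcal T^rA_y)$. The Cauchy--Schwarz inequality in the eigenbasis and translation invariance give
\[
|G(r,y)|\le g(r):=Z^{-1}\sum_{i,j}|t_i|^{L-r}|t_j|^r|(A_0)_{ji}|^2,
\]
and $G(r,0)=g(r)$ for even $r$. The function $g$ is log-convex, with $g(0)=1$ and $g(r)=g(L-r)$. It is therefore non-increasing on $[0,L/2]$. Both claims follow, using the symmetry between the two axes.
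\end{proof}

\section{Results and discussions}
Our main result concerns the correlations.

\begin{theorem}\label{main}
Assume Eqn.~(\ref{ass}). There are constants $c,C,\gamma>0$, depending only on $a$, such that the following holds for all even $L$ and all $\lambda\in[0,\infty]$.
\begin{itemize}
\item[(i)] $0\le G(x)\le C|x|^{-\gamma}$ for $x\ne0$.
\item[(ii)] With $t=\tanh(\lambda/2)$ and $1\le n\le L/C$,
\[
\sum_{2n\le|x|\le Cn}G(x)\ge c\,t^{Cn^2},\qquad G(2n,0)\ge\frac{c}{n^2}\,t^{Cn^2}.
\]
\end{itemize}
\end{theorem}

Define the correlation length by $1/\xi=\limsup_{k}\limsup_{L}\,[-\log G(2k,0)]/2k$.

\begin{corollary}\label{cor}
For $\lambda=\infty$ and $1\le n\le L/C$ we have
\[
c\,n^{-2}\le G(2n,0)\le C\,n^{-\gamma}.
\]
Thus $\xi=\infty$, and the susceptibility $\sum_xG(x)$ is at least $c\log L$. For $1\le\lambda<\infty$ we have $\xi\ge c\,e^{\lambda/2}/\lambda$.
\end{corollary}

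\begin{proof}
For $\lambda=\infty$ we have $t=1$, and the susceptibility is bounded by summing over disjoint annuli. For finite $\lambda\ge1$ we have $-\log t\le3e^{-\lambda}$. The choice $n=\lceil e^{\lambda/2}\rceil$ gives $-\log G(2n,0)\le C\lambda$, and the last inequality of Lemma~\ref{transfer} gives $1/\xi\le C\lambda/n$.
\end{proof}

The second result concerns the transition. For $w=e^{-\beta V}$ write $f=f(\beta,\lambda)$. The energy per site is $E=-\partial_\beta f\in[0,4]$, understood through one-sided derivatives. Put $f_0(\lambda)=f(0,\lambda)$, which does not depend on $p$, and let $C_{\rm cat}=0.9159\ldots$ be Catalan's constant.

\begin{theorem}\label{first}
There is $p_0$ such that for all $p\ge p_0$ and all $\lambda\in[0,\infty]$ the energy jumps at a point $\beta_c=\beta_c(p,\lambda)$. As $p\to\infty$, uniformly in $\lambda$,
\[
E(\beta_c-)=4-o(1),\qquad E(\beta_c+)=o(1),
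\]
and
\begin{equation}
\beta_c=\frac14\log p+\frac18\log\Big(\frac\pi2\log p\Big)+\frac{C_{\rm cat}}{2\pi}+\frac14f_0(\lambda)+o(1).
\label{betac}
\end{equation}
\end{theorem}

We prove Theorem~\ref{main} in Secs.~\ref{s1}--\ref{s3}, where constants depend only on $a$, and Theorem~\ref{first} in Sec.~\ref{s4}.

\subsection{Behavior of the topological charges under spin reflections}\label{s1}
Write $\theta_x=s_xu_x$ with $s_x=\pm1$ and $u_x\in(0,\pi)$. Color the bond $(x,y)$ {\it red} if $\cos\theta_x+\cos\theta_y>0$ and {\it blue} otherwise. Equivalently, it is red if $u_x+u_y<\pi$. The colors depend only on $u$.

The colors cannot alternate around a plaquette, because each pair of opposite bonds gives the same sum of four cosines. So a plaquette either has one color, or has exactly two corners at which the color changes. In the second case we say that these two corners are {\it linked}. They may be adjacent or diagonally opposite.

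\begin{lemma}\label{ising}
Given $u$, the signs $s$ form a ferromagnetic Ising model with pair couplings in $[0,\infty]$, and each link contributes the coupling $\lambda/2$. Consequently $\av{s_xs_y}_u\ge0$ for all $x,y$, and $\av{s_xs_y}_u\ge t^k$ if $x$ and $y$ are joined by a chain of $k$ links.
\end{lemma}

\begin{proof}
If $s_x=s_y$, then $|\eta_{xy}|=|u_x-u_y|$. Otherwise
\[
|\eta_{xy}|=\min(u_x+u_y,\,2\pi-u_x-u_y)\ge|u_x-u_y|.
\]
Since $w$ is monotone, the bond factors are ferromagnetic.

The difference $\theta_y-\theta_x$ needs reduction modulo $2\pi$ exactly when the bond is blue and $s_x\ne s_y$. Thus
\[
\eta_{xy}=\theta_y-\theta_x-\pi(s_y-s_x)\one_{\{(x,y)\text{ blue}\}}.
\]
Sum this around a plaquette. If the plaquette has one color, then $Q_P=0$. If its blue bonds form an arc from $x$ to $y$, the sum telescopes to $Q_P=(s_x-s_y)/2$. In that case $e^{-\lambda|Q_P|}$ is proportional to $e^{\lambda s_xs_y/2}$, where $x,y$ are the linked corners.

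By the Griffiths inequalities \cite{grif}, Ising correlations are nonnegative and increase with the couplings. Keeping only the links of a self-avoiding chain gives the last claim. Infinite couplings are obtained as limits.
\end{proof}

It follows that
\begin{equation}
G(y-x)=2\big\langle\sin u_x\,\sin u_y\,\av{s_xs_y}_u\big\rangle\ge0.
\label{Gising}
\end{equation}

\subsection{Absence of long range order}\label{s2}
The weight jumps when an angle $\eta_e$ passes through $\pm\pi$, since the charges then change. We first split off a smooth part of $w$ that avoids these angles.

Fix $\delta\in(0,1)$, and in this paragraph set $w=0$ beyond $\pi$. Let $\psi$ be the convolution of $\eta\mapsto w(|\eta|+\delta)^{1/2}$ with a smooth even probability density supported in $[-\delta/2,\delta/2]$. Then $\psi$ is smooth and vanishes for $|\eta|>\pi-\delta/2$. By monotonicity, $w(|\eta|+3\delta/2)\le\psi(\eta)^2\le w(\eta)$, and
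\begin{equation}
|\psi'|+|\psi''|\le C_\delta\sqrt w,\qquad \int_{-\pi}^{\pi}(w-\psi^2)\frac{d\eta}{2\pi}\le\delta,
\label{psi}
\end{equation}
where $C_\delta$ depends only on $\delta$.

Given $\theta$, {\it mark} each bond independently with probability $1-\psi^2(\eta_e)/w(\eta_e)$. From now on averages include the marks. A site is {\it rough} if it touches a marked bond. A {\it path} is a sequence of distinct sites with consecutive ones at distance $1$, so diagonal steps are allowed. A path is rough if at least half of its sites are rough.

\begin{lemma}\label{rough}
One can choose $\delta$, depending only on $a$, so that any given disjoint paths with $n$ sites in total are all rough with probability at most $(8e)^{-n}$.
\end{lemma}

\begin{proof}
Let $\phi=1-\psi^2/w$, evaluated on one horizontal bond of a plaquette. Its reflections occupy all bonds of $L/2$ rows. To bound $\|\phi\|$, keep one factor $w\phi=w-\psi^2$ on $L-1$ bonds of each such row and bound all other factors by $1$. Eqns.~(\ref{zlow}) and (\ref{psi}) give $\|\phi\|\le\delta^{(L-1)/2L}/z\le\delta^{1/4}/z$. By Eqn.~(\ref{chess}), any $k$ given parallel bonds are all marked with probability at most $(\delta^{1/4}/z)^k$.

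If $k$ given sites are rough, choose a marked bond at each of them. There are at most $4^k$ choices, and each contains at least $k/4$ distinct parallel bonds. So the probability is at most $\epsilon_1^k$, where $\epsilon_1=4(\delta^{1/4}/z)^{1/4}$. Choose $\delta$ so that $\epsilon_1\le(16e)^{-2}$. Summing over the possible sets of rough sites gives the bound $2^n\epsilon_1^{n/2}\le(8e)^{-n}$.
\end{proof}

We fix this $\delta$. At most $8^n$ paths with $n$ sites start at a given site, so one of them is rough with probability at most $e^{-n}$.

The next lemma is stated for arbitrary measurable observables because we shall apply it to percolation events.

\begin{lemma}\label{mix}
Let $1\le r\le R\le L/2$. Let $X$ and $Y$ be real functions bounded by $1$ in absolute value, with $X$ depending on the spins in $|x|\le r$ and $Y$ on those in $|x|\ge R$. If the average of $X$ over global rotations is zero, then
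\[
|\av{XY}|\le C(r/R)^\gamma.
\]
\end{lemma}

\begin{proof}
{\it Step 1: a spin wave for each scale.} Take the scales $n_k=8\cdot4^kr$, $k\ge0$, with $2n_k\le R$. Their number is $K\ge\log_4(R/r)-2$. Let $\mathcal E_k$ be the set of bonds touching the annulus $n_k\le|x|\le2n_k$. These sets are disjoint, and $|\mathcal E_k|\le100n_k^2$. Call $k$ {\it blocked} if the annulus contains a rough path of $n_k$ sites starting on $|x|=n_k$. By Lemma~\ref{rough}, for every set $I$ of scales,
\begin{equation}
{\rm Prob}(\text{all $k\in I$ are blocked})\le\prod_{k\in I}8n_ke^{-n_k}\le4^{-|I|}.
\label{blocked}
\end{equation}

Suppose that $k$ is not blocked. Let $d(x)$ be the least number of unmarked bonds on a nearest neighbor path from $x$ to the set $|y|\ge2n_k$. If $|x|\le n_k$, consider the $n_k$ sites of such a path that begin with its last visit to $|y|=n_k$. More than half of them are not rough, so $d(x)\ge n_k/2$. Hence
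\[
\tau_k=\min(1,2d/n_k)
\]
equals $1$ on $|x|\le n_k$ and $0$ on $|x|\ge2n_k$. Its gradient is at most $2/n_k$ and is nonzero only on unmarked bonds of $\mathcal E_k$. Note that $\tau_k$ depends only on the marks.

{\it Step 2: integration by parts.} Condition on the marks. The density of $\theta$ is then given by Eqn.~(\ref{meas}) with $w$ replaced by $\psi^2$ on unmarked bonds and by $w-\psi^2$ on marked bonds. For an unblocked $k$, let $D_k$ be the derivative along the flow $\theta\mapsto\theta+s\tau_k$, and put
\[
\Psi_k=\prod_{e\in\mathcal E_k\text{ unmarked}}\psi(\eta_e),\qquad S_k=-D_k\log\Psi_k^2.
\]
Along the flow, the density divided by $\Psi_k^2$ can change only when the angle of an unmarked bond in $\mathcal E_k$ passes through $\pm\pi$. Near such a moment $\Psi_k$ vanishes identically. The density is thus smooth along the flow, and only $\Psi_k^2$ contributes to its derivatives.

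We have $D_k\Psi_k^2=-S_k\Psi_k^2$ and $D_k^2\Psi_k^2=(S_k^2-D_kS_k)\Psi_k^2$. Since the flow preserves Lebesgue measure, the conditional averages satisfy
\begin{equation}
\av{S_k\Phi H}=im\av{\Phi H},\qquad \av{S_k^2H}=\av{(D_kS_k)H}.
\label{ibp}
\end{equation}
Here $H$ is constant along the flow, and $\Phi$ is bounded with $\Phi(\theta+s\tau_k)=e^{ims}\Phi(\theta)$. We shall take for $H$ products over $j\ne k$ of linear combinations of $1$, $S_j$, $S_j^2$ and $D_jS_j$. These are constant along the flow because the sets $\mathcal E_j$ are disjoint. All integrands are bounded, since each of these quantities is bounded after multiplication by $\Psi_j^2$.

{\it Step 3: the bound.} Let $X_m(\theta)=\int X(\theta+s)e^{-ims}ds/2\pi$, where $s$ is a global rotation. Define $Y_m$ in the same way and put $\Phi_m=X_mY_{-m}$. Rotation invariance and Parseval's identity give
\[
\av{XY}=\sum_{m\ne0}\av{\Phi_m},\qquad \sum_m|\Phi_m|\le1.
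\]
Also $\Phi_m(\theta+s\tau_k)=e^{ims}\Phi_m(\theta)$ for each unblocked $k$. Let $0<\alpha\le1/2$. Applying the first identity in Eqn.~(\ref{ibp}) to one scale after another, we find
\[
\av{\Phi_m}=\Av{\Phi_m\prod_{k\text{ unblocked}}\big(1-\alpha-i\alpha S_k/m\big)}.
\]
Each factor in the product has modulus at most $1-\alpha+\alpha^2S_k^2$. Sum over $m$ and then use the second identity in Eqn.~(\ref{ibp}). This gives
\begin{align*}
|\av{XY}|&\le\Av{\prod_{k\text{ unblocked}}\big(1-\alpha+\alpha^2D_kS_k\big)}\\
&\le\Av{\prod_{k}\big(1-\alpha+\alpha^2M_k+\alpha\one_{\{k\text{ blocked}\}}\big)},
\end{align*}
where $M_k=4n_k^{-2}\sum|(\log\psi^2)''(\eta_e)|$, summed over the unmarked bonds of $\mathcal E_k$.

Given $\theta$, the factors in the last product are independent. The conditional mean of $M_k$ is at most a constant $M$, because
\[
\frac{\psi^2}{w}\,|(\log\psi^2)''|\le\frac{2\psi|\psi''|+2\psi'^2}{w}
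\]
is bounded by Eqn.~(\ref{psi}). We may therefore replace each $M_k$ by $M$. Expanding the product and using Eqn.~(\ref{blocked}), we get
\[
|\av{XY}|\le(1-\alpha+\alpha^2M+\alpha/4)^K.
\]
For $\alpha=\min(1/2,1/(4M))$ this is at most $(1-\alpha/2)^K$. The lemma follows with $\gamma=-\log_4(1-\alpha/2)$.
\end{proof}

Taking $X=\cos\theta_0$ and $Y=\cos\theta_x$, and recalling Eqn.~(\ref{Gising}), we obtain Theorem~\ref{main}(i).

\subsection{Slow decay in the restricted ensemble}\label{s3}
We now prove Theorem~\ref{main}(ii). The idea is that if all chains of links were short, one color would dominate a large region. That would be a form of order, which Lemma~\ref{mix} forbids.

{\it Step 1: nodal lines.} To each bond attach the closed diamond spanned by its two endpoints and the centers of its two plaquettes, and give the diamond the color of the bond. The diamonds tile the plane. Let $\Gamma$ be the set of points that belong to diamonds of both colors. It consists of the segments joining the center of each two-colored plaquette to its two linked corners. The sites met by an arc in $\Gamma$ therefore form a chain of links, and each component of the complement of $\Gamma$ has a single color.

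{\it Step 2: long nodal lines are likely.} Let $B=[-2n,2n]^2$, and define
\[
X=\one_{\{B\setminus\Gamma\text{ has a red component of diameter}\ \ge4n\}}-\one_{\{\text{the same for blue}\}}.
\]
This depends only on the spins in $|x|\le3n$. A global rotation by $\pi$ exchanges the colors and changes the sign of $X$, so the rotation average of $X$ vanishes. Let $Y$ be the same function for the square $B'=B+(qn,0)$, where $q$ is an integer. We take $L\ge10qn$. By Lemma~\ref{mix} we can fix $q\ge7$, depending only on $a$, so that
\begin{equation}
|\av{XY}|\le1/2.
\label{half}
\end{equation}

Let $\Lambda=[-2qn,2qn]^2$, and let $\Omega$ be the event that every component of $\Gamma\cap\Lambda$ has diameter less than $4n$. We claim that $XY=1$ on $\Omega$.

By (T2), each of $B\setminus\Gamma$ and $B'\setminus\Gamma$ has a component of diameter $4n$. On the other hand, $\Lambda\setminus\Gamma$ has at most one component of diameter at least $4n$. Indeed, if there were two, then by (T1) a single component of $\Gamma\cap\Lambda$ would separate them. By (T3), one of the two would lie entirely in its bounding rectangle, whose diameter is less than $4n$. This is impossible. So all the large components in $B$ and $B'$ have the same color, and the claim follows.

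Thus $\av{XY}\ge2\,{\rm Prob}(\Omega)-1$, and Eqn.~(\ref{half}) gives ${\rm Prob}(\Omega^c)\ge1/4$. On $\Omega^c$ there is a path $x_0,\dots,x_k$ in $\Lambda$ whose consecutive sites are linked and which satisfies $|x_0-x_k|\ge4n-1$.

{\it Step 3: the spins on a nodal line.} Every site $x$ of this path touches bonds of both colors. If $u_x<\delta/4$, then a blue bond $(x,y)$ has $u_y>\pi-\delta/4$. If $u_x>\pi-\delta/4$, then a red bond has $u_y<\delta/4$. In either case $|\eta_{xy}|\ge|u_x-u_y|>\pi-\delta/2$, so $\psi$ vanishes and the bond is marked. Hence every site of the path that is not rough satisfies $\sin u_x\ge\sin(\delta/4)$.

Let $|\Lambda|\le25q^2n^2$ be the number of sites in $\Lambda$. The probability that $\Lambda$ contains a rough path of $n$ sites is at most $|\Lambda|e^{-n}$. This is at most $1/8$ for $n\ge n_0$, where $n_0$ depends only on $a$. When there is no such path, the first $n$ sites and the last $n$ sites of our path each contain at least $n/2$ sites that are not rough. The two groups are at distance at least $2n$.

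So with probability at least $1/8$ there are at least $n^2/4$ pairs $x,y\in\Lambda$ with the following properties:
\begin{itemize}
\item $|x-y|\ge2n$;
\item $\sin u_x$ and $\sin u_y$ are at least $\sin(\delta/4)$;
\item $x$ and $y$ are joined by a chain of at most $|\Lambda|$ links.
\end{itemize}
These properties depend only on $u$.

{\it Step 4: summation.} Lemma~\ref{ising} and Eqn.~(\ref{Gising}) now give
\[
|\Lambda|\sum_{2n\le|x|\le4qn}G(x)\ \ge\sum_{\substack{x,y\in\Lambda\\|x-y|\ge2n}}G(y-x)\ \ge\ \frac{n^2}{16}\sin^2(\delta/4)\;t^{|\Lambda|}.
\]
This is the first inequality of Theorem~\ref{main}(ii) for $n\ge n_0$. For smaller $n$ we use the case $n=n_0$ and enlarge $C$. The sum has at most $Cn^2$ terms, and by Lemma~\ref{transfer} each is at most $G(2n,0)$. This gives the second inequality and completes the proof of Theorem~\ref{main}. \qed

\subsection{The first order transition with suppressed defects}\label{s4}
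We turn to Theorem~\ref{first}. Put $\ell=\log p$, and take $0\le\beta\le\ell$ and $L\ge p$. In this subsection $C$ is an absolute constant, and $o(1)$ refers to $p\to\infty$, uniformly in $\beta$, $\lambda$ and $L$. It is convenient to use the bond weight $e^{2\beta h}\ge1$. The partition function becomes $\widetilde Z=e^{4\beta N}Z$, and we set $F=f+4\beta$. We shall use the elementary bounds
\begin{equation}
1-p^2\eta^2/4\le h(\eta)\le e^{-p^2\eta^2/4},\qquad|\eta|\le\pi.
\label{hb}
\end{equation}

{\it Step 1: mixed plaquettes are rare.} Let
\[
\epsilon=2\sqrt\ell/p,\qquad\kappa=\ell^{-1/2},\qquad y=\epsilon e^{4\beta}.
\]
Call a bond {\it close} if $|\eta|\le\epsilon$ and {\it loose} otherwise, and call it {\it tight} if $h\ge1-\kappa$. Loose bonds have $h<1/p$, so tight bonds are close. A plaquette is {\it ordered} if its four bonds are tight, {\it disordered} if they are all loose, and {\it mixed} otherwise.

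Confine the spins first to a half circle and then to an arc of length $\epsilon/2\ell$. Neither set of configurations contains a vortex. With Eqn.~(\ref{hb}) this gives, for every $\lambda$,
\begin{equation}
\widetilde Z^{1/N}\ge\max\Big(\frac12,\frac{y}{C\ell}\Big).
\label{two}
\end{equation}
In upper bounds we can discard the vortex factor.

Consider a pattern of $k\in\{1,2,3\}$ close bonds and $4-k$ loose bonds. When it is reflected over the torus there are $kN/2$ close bonds. They contain a forest with at least $(k+1)N/4-L$ bonds. Indeed, they form alternate rows if $k=1$, all rows or a connected grid on $3N/4$ sites if $k=2$, and a connected spanning graph if $k=3$. Integration along the forest gives a factor at most $\epsilon$ for each of its bonds. The $N$th root of the restricted partition function is thus at most
\[
Ce^{k\beta}\epsilon^{(k+1)/4}=Cy^{k/4}\epsilon^{1/4}.
\]
By Eqn.~(\ref{two}) the pattern has norm at most $C\ell\epsilon^{1/4}=o(1)$.

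The remaining mixed patterns have four close bonds, a specified one of which is not tight. Here the $N$th root is at most $Cye^{-\beta\kappa}$, so the norm is at most $C\ell\min(1,y)e^{-\beta\kappa}$. This is $o(1)$, because $y\le2\sqrt{\ell/p}$ for $\beta\le\ell/8$, and $e^{-\beta\kappa}\le e^{-\sqrt\ell/8}$ otherwise.

Summing over the patterns in Eqn.~(\ref{chess}), any $j$ given plaquettes are all mixed with probability at most $\sigma^j$, where $\sigma=o(1)$. The same computation shows that a given plaquette is ordered with probability at most $Cy$.

{\it Step 2: the energy jumps.} Cut the torus open into a square. An ordered and a disordered plaquette cannot share a bond. If $P$ is ordered and $P'$ is disordered, the union of the closed mixed plaquettes therefore separates their centers. By (T1), so does one of its components, consisting of $j$ plaquettes, say. By (T3), either $j\ge L$ or this component is within distance $j$ of $P$ or $P'$. There are at most $Cj^2C^j$ such connected sets. Hence the event has probability at most $\sum_{j\ge1}Cj^2(C\sigma)^j=o(1)$.

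Let $\rho_o$ and $\rho_d$ be the fractions of ordered and disordered plaquettes, and let $m$ be the average of $h$ over all bonds. We have shown that $\av{\rho_o\rho_d}$ and $\av{1-\rho_o-\rho_d}$ are $o(1)$. Since
\[
|m-\rho_o|\le\kappa+1/p+(1-\rho_o-\rho_d),
\]
it follows that $\av{m(1-m)}=o(1)$.

The function $F$ is convex in $\beta$, and $\av{e^{4sNm}}=\widetilde Z(\beta+s)/\widetilde Z(\beta)$. At a point where $F$ is differentiable, the exponential Chebyshev inequality shows that $m\to F'/4$ in probability as $L\to\infty$. At every such point of $(0,\ell)$, therefore, either $F'=o(1)$ or $F'=4-o(1)$.

The first case holds for $\beta\le\ell/8$, where $\av{\rho_o}\le Cy=o(1)$. The second case must occur too, because $F(0)\le0$ while $F(\ell)\ge3\ell-C\log\ell$ by Eqn.~(\ref{two}). Since $F'$ is monotone, it jumps from $o(1)$ to $4-o(1)$ at a single point $\beta_c\in[\ell/8,\ell)$. As $E=4-F'$, this proves the first part of Theorem~\ref{first}.

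{\it Step 3: the position of the jump.} Let $\beta<\beta_c$ be a point of differentiability. For large $L$, a given plaquette is disordered with probability $1-o(1)$. By Eqn.~(\ref{chess}) this probability is at most $(\widetilde Z_d/\widetilde Z)^{1/N}$, where $\widetilde Z_d$ is the partition function with all bonds loose. Since $\widetilde Z_d\le e^{4\beta N/p}\widetilde Z(0)$ and $\widetilde Z\ge\widetilde Z(0)$, we find on letting $\beta\uparrow\beta_c$ that
\begin{equation}
F(\beta_c)=f_0(\lambda)+o(1).
\label{Fd}
\end{equation}

In the same way, for points of differentiability in $(\beta_c,\ell)$ we have $\widetilde Z^{1/N}\le(1+o(1))\widetilde Z_o^{1/N}$, where all bonds are tight in $\widetilde Z_o$. We compare both sides with the Gaussian integral over real fields $\varphi$ with $\varphi_0=0$,
\[
I(J)=\int e^{-\frac J2\sum_e(\nabla_e\varphi)^2}\prod_{x\ne0}\frac{d\varphi_x}{2\pi}.
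\]
The known determinant of the square lattice Laplacian \cite{wu} gives
\[
\lim_{L\to\infty}N^{-1}\log I(J)=-\tfrac12\log(2\pi J)-2C_{\rm cat}/\pi.
\]

On a tight bond $v=p^2\eta^2/4$ is at most $2\kappa$, so $h\le e^{-v}\le1-(1-\kappa)v$. A configuration with all bonds tight has no vortices. Thus $\eta_e=\nabla_e\varphi+2\pi\nu_i/L$ on bonds in direction $i$, with $\varphi$ periodic and integer winding numbers $|\nu_1|,|\nu_2|\le L$. Since $\sum_e\eta_e^2\ge\sum_e(\nabla_e\varphi)^2$, we get
\[
\widetilde Z_o\le(2L+1)^2e^{4\beta N}I\big((1-\kappa)\beta p^2\big).
\]

Conversely, fields with all $|\nabla_e\varphi|<\pi/2$ give distinct vortex-free configurations. \v{S}id\'ak's inequality \cite{sidak} states that ${\rm Prob}(|g_j|<b_j\text{ for all }j)\ge\prod_j{\rm Prob}(|g_j|<b_j)$ for a centered Gaussian vector. Each gradient has variance at most $1/J$. Chebyshev's inequality and Eqn.~(\ref{hb}) then give
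\[
\widetilde Z\ge e^{4\beta N}I(\beta p^2)\,\big(1-1/(\beta p^2)\big)^{2N}.
\]
Letting $L\to\infty$ and then $\beta\downarrow\beta_c$, we obtain
\begin{equation}
F(\beta_c)=4\beta_c-\tfrac12\log(2\pi\beta_cp^2)-2C_{\rm cat}/\pi+o(1).
\label{Fo}
\end{equation}
Now $-\log2\le f_0\le0$, so Eqns.~(\ref{Fd}) and (\ref{Fo}) first give $\beta_c=\ell/4+O(\log\ell)$. Inserting this in the logarithm yields Eqn.~(\ref{betac}). \qed

\subsection{Comparison with the simulations}
Theorem~\ref{main} applies to the value $p^2=50$ used in Ref.~\cite{sr}. The mean square magnetization is $N^{-1}\sum_xG(x)\le CL^{-\gamma}$. The nonzero limits found there for the order parameter and the pair correlation must therefore be finite size effects. The observed disappearance of exponential decay, on the other hand, is a true property of the vortex-free ensemble. Corollary~\ref{cor} also proves that $\xi$ grows at least exponentially in $\lambda$, in agreement with the fit of Ref.~\cite{biet}, and that their endpoint $\lambda=\infty$ has infinite correlation length.

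Eqn.~(\ref{betac}) measures the effect of the vortices on the transition:
\[
\beta_c(p,\lambda)-\beta_c(p,0)=\tfrac14f_0(\lambda)+o(1).
\]
For independent spins a plaquette is charged with probability $1/3$. Keeping only $N/4$ disjoint plaquettes, we find $-\log2\le f_0(\lambda)\le\frac14\log[(2+e^{-\lambda})/3]$. For fixed $\lambda>0$ and large $p$, suppression thus raises the transition temperature, but only by a fraction of order $1/\log p$. The reason is that vortices carry a bounded amount of entropy per site, while the entropy lost on entering the well is about $\log p$.

We have not estimated $p_0$, and Theorem~\ref{first} makes no statement about $p^2=50$. The data of Ref.~\cite{sr} are compatible with this value lying below the threshold of the restricted model. What the theorem excludes is the conclusion that vortices are necessary for the first order transition at large $p$.

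\section{Conclusions}
For every monotone potential and every temperature, the XY model without vortices on the square lattice has no long range order and an infinite correlation length. Its correlations obey a power law upper bound and, on a lattice axis at even distances or summed over annuli, a power law lower bound. For a sufficiently narrow well the same model has a first order transition, so the latent heat appears although the correlation length is infinite on both sides.

We do not expect the exponents $2$ and $\gamma$ to be sharp. A pointwise lower bound in all directions remains open, as does a proof that $\xi$ is finite at high temperature for every finite $\lambda$.

\begin{thebibliography}{99}
\bibitem{ds} E. Domany, M. Schick and R. H. Swendsen, Phys. Rev. Lett. {\bf 52}, 1535 (1984).
\bibitem{kt} J. M. Kosterlitz and D. J. Thouless, J. Phys. C {\bf 6}, 1181 (1973).
\bibitem{fs} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. {\bf 81}, 527 (1981).
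\bibitem{es} A. C. D. van Enter and S. B. Shlosman, Phys. Rev. Lett. {\bf 89}, 285702 (2002).
\bibitem{es2} A. C. D. van Enter and S. B. Shlosman, {\it First-order transitions for very nonlinear sigma models}, arXiv:cond-mat/0506730.
\bibitem{ld} M. Lau and C. Dasgupta, Phys. Rev. B {\bf 39}, 7212 (1989).
\bibitem{sr} S. Sinha and S. K. Roy, {\it Role of topological defects in the phase transition of modified XY model: A Monte Carlo study}, arXiv:0911.1005.
\bibitem{biet} W. Bietenholz, M. B\"ogli, F. Niedermayer, M. Pepe, F. G. Rej\'on-Barrera and U.-J. Wiese, {\it Topological lattice actions for the 2d XY model}, arXiv:1212.0579.
\bibitem{aiz} M. Aizenman, J. Stat. Phys. {\bf 77}, 351 (1994).
\bibitem{ps} A. Patrascioiu and E. Seiler, Phys. Rev. Lett. {\bf 68}, 1395 (1992).
\bibitem{pesp} R. Peled and Y. Spinka, {\it Lectures on the spin and loop $O(n)$ models}, arXiv:1708.00058.
\bibitem{wolff} U. Wolff, Phys. Rev. Lett. {\bf 62}, 361 (1989).
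\bibitem{ahps} M. Aizenman, M. Harel, R. Peled and J. Shapiro, {\it Depinning in integer-restricted Gaussian fields and BKT phases of two-component spin models}, arXiv:2110.09498.
\bibitem{ms} O. A. McBryan and T. Spencer, Commun. Math. Phys. {\bf 53}, 299 (1977).
\bibitem{gv} M. Gagnebin and Y. Velenik, Commun. Math. Phys. {\bf 332}, 1235 (2014).
\bibitem{isv} D. Ioffe, S. Shlosman and Y. Velenik, Commun. Math. Phys. {\bf 226}, 433 (2002).
\bibitem{rich} T. Richthammer, Commun. Math. Phys. {\bf 274}, 81 (2007).
\bibitem{mp} P. Mi{\l}o\'s and R. Peled, Commun. Math. Phys. {\bf 340}, 1 (2015).
\bibitem{ks} R. Koteck\'y and S. B. Shlosman, Commun. Math. Phys. {\bf 83}, 493 (1982).
\bibitem{bk} M. Biskup and R. Koteck\'y, {\it Forbidden gap argument for phase transitions proved by means of chessboard estimates}, arXiv:math-ph/0505011.
\bibitem{fils} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. {\bf 62}, 1 (1978).
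\bibitem{biskup} M. Biskup, {\it Reflection positivity and phase transitions in lattice spin models}, arXiv:math-ph/0610025.
\bibitem{newman} M. H. A. Newman, {\it Elements of the Topology of Plane Sets of Points}, 2nd ed. (Cambridge University Press, 1951).
\bibitem{grif} R. B. Griffiths, J. Math. Phys. {\bf 8}, 478 (1967).
\bibitem{wu} F. Y. Wu, J. Phys. A {\bf 10}, L113 (1977).
\bibitem{sidak} Z. \v{S}id\'ak, J. Amer. Statist. Assoc. {\bf 62}, 626 (1967).
\end{thebibliography}

\end{document}
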